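\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\OSU}{\Omega^{SU}}
\newcommand{\br}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Td}{Td}

\begin{document}
\title{Chern numbers of non-K\"ahler Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension $n\ge 3$ other than four, the Chern numbers of Calabi--Yau manifolds satisfy no non-trivial linear inequality. Their convex hull is the whole affine space defined by $c_1=0$ and by the value of the Todd genus. The examples are non-K\"ahler smoothings of normal crossing varieties.
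\end{abstract}
\maketitle

\section{Introduction}

By a \emph{Calabi--Yau $n$-fold} we mean a compact complex $n$-fold $M$, K\"ahler or not, such that $\pi_1(M)=1$, $K_M\simeq\OO_M$ and $H^i(M,\OO_M)=0$ for $0<i<n$. For $n=2$ these are the $K3$ surfaces, whose Chern numbers are $c_1^2=0$ and $c_2=24$.

For $n\ge3$, the K\"ahler ones are conjectured to have finitely many topological types, but the non-K\"ahler ones are known to have infinitely many. Clemens and Friedman found threefolds with arbitrarily large $b_3$ (\cite{Fr}), and Hashimoto and Sano found threefolds with arbitrarily large $b_2$ (\cite{HaSa}). Lee constructed a non-K\"ahler fourfold, and noted that every variant he tried had Euler number $108$ (\cite{Le1}). At the same time Sano obtained examples with arbitrarily large $b_2$ in every dimension $n\ge4$ (\cite{Sa}). See \cite{Le2} for a recent account.

One would like to know what restrictions remain on the topology of these manifolds, and first of all on their Chern numbers. There are two evident ones. Every Chern number containing $c_1$ vanishes, and the Todd genus is $\Td(M)=1+(-1)^n$. These equations define a real affine space $\mathbb A_n$ of vectors of Chern numbers. Its dimension is $p(n)-p(n-1)$ for odd $n$ and one less for even $n$, where $p$ is the partition function. Calabi--Yau hypersurfaces generate the $SU$-bordism ring away from the prime $2$ (\cite{LLP}). That statement allows differences of manifolds, so it does not say whether there are inequalities, like the Miyaoka--Yau inequality for surfaces of general type. We show that there are no linear ones.

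\begin{theorem}\label{main}
Let $n\ge3$, $n\ne4$, and let $\lambda$ be a real linear combination of the Chern numbers of $n$-folds. If $\lambda$ is bounded above on non-K\"ahler Calabi--Yau $n$-folds, then $\lambda$ is a linear combination of the Todd genus and of Chern numbers containing $c_1$.

Equivalently, the convex hull of the vectors of Chern numbers of non-K\"ahler Calabi--Yau $n$-folds is all of $\mathbb A_n$.
\end{theorem}

The two forms are equivalent because a proper convex subset of an affine space lies in a half-space.

\begin{corollary}\label{cor}
For $n\ge3$, $n\neq4$, the Euler numbers of Calabi--Yau $n$-folds are unbounded above and below. For even $n\ge6$, so are the signatures.
\end{corollary}

The theorem leaves one case open. The space $\mathbb A_4$ is a line, with the Euler number as coordinate. Our fourfolds have arbitrarily large Euler number, but we do not decide whether there is a lower bound.

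We use the smoothing method of \cite{HaSa,Le1,Sa}, in which two varieties are glued by means of an infinite group of automorphisms of a common anticanonical divisor. Our starting point is Sano's gluing of two varieties $\PP^2\times T$ along a fiber product of Schoen type. It lets one blow up arbitrarily many fibers of a pencil. We blow up the components of degenerate fibers instead. Their contribution to the Chern numbers changes sign when one other center is moved from the end of the list to the beginning. This mechanism, combined with a simpler one in dimension three, controls everything except the Ochanine genus. That part of the proof is guided by Totaro's theorem that flops account for the kernel of the complex elliptic genus (\cite{To}). To control the Ochanine genus we iterate the construction of Borcea and Voisin (\cite{Bo,Vo}).

Section \ref{sec2} contains the smoothing theorem and the surface from which everything is built. In Section \ref{sec3} we construct two families of normal crossing varieties, and in Section \ref{sec4} we check that their smoothings are non-K\"ahler Calabi--Yau manifolds. In Section \ref{sec5} we compute their Chern numbers and prove Theorem \ref{main}.

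\section{A smoothing theorem and a rational elliptic surface}\label{sec2}

Two projective $n$-folds $X_1,X_2$ with a common smooth divisor $D$ can be glued to a normal crossing variety $\XX=X_1\cup X_2$ (\cite[\S2]{HaSa}). A \emph{smoothing} of $\XX$ is a fiber $M$, over a small $t\ne0$, of a proper map from a complex manifold $\mathfrak X$ to a disk whose fiber over $0$ is the reduced divisor $\XX$. The following theorem is due to Kawamata and Namikawa when $\XX$ is K\"ahler (\cite{KaNa}) and to \cite{HaSa,FFR} in general. We use the formulation of \cite[Theorem 2.1]{Le1}.

\begin{theorem}\label{smoothing}
Let $n\ge3$. Suppose that $\omega_\XX$ and $N_{D/X_1}\otimes N_{D/X_2}$ are trivial, that $H^{n-1}(\XX,\OO_\XX)=0$, and that $H^{n-2}(X_i,\OO_{X_i})=0$ for $i=1,2$. Then $\XX$ has a smoothing.
\end{theorem}

Call $(X_1,X_2)$ a \emph{matching pair} if $n\ge 3$ and
\begin{enumerate}
\item each $X_i$ is rationally connected and contains $D$ as a smooth anticanonical divisor,
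\item $N_{D/X_1}\otimes N_{D/X_2}$ is trivial,
\item some smooth rational curve in $X_2$ meets $D$ transversally at a single point.
\end{enumerate}

\begin{lemma}\label{cy}
A matching pair has a smoothing $M$, and $M$ is a Calabi--Yau $n$-fold.
\end{lemma}

\begin{proof}
By rational connectedness, $X_i$ is simply-connected and $H^j(\OO_{X_i})=0$ for $j>0$. Serre duality gives $H^j(\OO_{X_1}(-D))=0$ for $j<n$. So $D$ is connected and $H^j(\OO_D)=0$ for $0<j<n-1$. From
\[
0\to\OO_\XX\to\OO_{X_1}\oplus\OO_{X_2}\to\OO_D\to0
\]
we get $H^j(\OO_\XX)=0$ for $0<j<n$. The bundle $\omega_\XX$ is trivial on both components, hence trivial, since $D$ is connected. Thus Theorem \ref{smoothing} applies.

By semicontinuity $H^j(\OO_M)=0$ for $0<j<n$. Then $h^0(\omega)=h^n(\OO)$ is constant in the family, so a generator of $\omega_\XX$ extends, and $K_M$ is trivial.

Topologically, $M$ is the union of $X_1-D$ and $X_2-D$ along punctured neighborhoods of $D$. Each group $\pi_1(X_i-D)$ is normally generated by a loop around $D$, and the two loops are identified up to orientation. The second is trivial by (3). Hence $\pi_1(M)=1$.
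\end{proof}

We produce matching pairs in the usual way. Let $X$ be rationally connected, with a smooth anticanonical divisor $D$ of normal class $\nu$. If we blow up a smooth divisor $S$ of $D$, then the strict transform of $D$ is an anticanonical copy of $D$ with normal class $\nu-S$. Now let $g$ be an automorphism of $D$, let $m\geq 1$, and take a non-empty list of smooth divisors of $D$, the \emph{centers}, whose sum is linearly equivalent to
\begin{equation}\label{total}
(g^m)^*\nu+(g^{-m})^*\nu .
\end{equation}
Let $X_1$ be $X$, with $D$ embedded by $g^m$. Let $X_2$ be obtained from $X$, with $D$ embedded by $g^{-m}$, by blowing up the centers in order. This is a matching pair. A fiber of the last exceptional divisor gives (3).

Our automorphisms come from one surface. Let $f_1,f_2,f_3$ be general forms on $\PP^2$ of degrees $1,2,3$, and put
\[
R=\{u_0f_1f_2+u_1f_3=0\}\subset\PP^2\times\PP^1 .
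\]
This is a rational elliptic surface. Let $h$ be the pull-back of a line and $F$ the class of a fiber. Reducible cubics have codimension two, so the only reducible fiber is $\Lambda+\Gamma$, where $\Lambda$ is the line $f_1=0$ and $\Gamma$ is the conic $f_2=0$. By the Shioda--Tate formula the Mordell--Weil rank is $7$. Let $g$ be the translation by a section of infinite order, squared if necessary so that it preserves $\Lambda$ and $\Gamma$. Put $h_m=(g^m)^*h$ and $v=h_1-h$.

\begin{lemma}\label{surface}
On a very general fiber, $v$ restricts to a non-torsion class of degree zero. There is an integer $N>0$ such that $h_m=h+mv+\binom m2NF$ for all $m\in\mathbb Z$.
\end{lemma}

\begin{proof}
On an elliptic curve, translation by a point $p$ changes a class of degree three by $-3(p-0)$. This gives the first claim, and the Hodge index theorem then gives $v^2<0$. Translations fix classes of degree zero, so $g^*v-v$ is supported on fibers. It is orthogonal to $\Lambda$ and $\Gamma$, hence equal to $NF$ for an integer $N$. The equality $g^*v\cdot g^*h=v\cdot h$ reads $v^2+3N=0$, so $N>0$. The formula follows by induction.
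\end{proof}

From now on $m\ge1$ and $k=3Nm^2$, so that
\begin{equation}\label{key}
3h_m+3h_{-m}=6h+kF .
\end{equation}
The word ``const'' will denote a quantity independent of $m$.

\section{Construction of normal crossing varieties}\label{sec3}

\subsection{The first family}
Let $n\ge3$ and let $V$ be a product of projective spaces of dimension $n-2$. Let $Q$ be a general anticanonical divisor. Let $A_1,\dots,A_l$ be general members of non-trivial base-point free systems with $\sum A_i\sim-K_V$. We will use $l=1$ and $l=3$.

Blow up $A_1\cap Q$, then the intersection of the strict transforms of $A_2$ and $Q$, and so on. This resolves the pencil spanned by $\sum A_i$ and $Q$. We get a morphism $T\to\PP^1$ whose fibers are anticanonical divisors. One fiber is $Q$. Another is $Y_1+\dots+Y_l$, where $Y_i$ is the strict transform of $A_i$. The map $Y_1\to A_1$ is an isomorphism, and for $l=3$ it takes $Y_1\cap Y_2$ to $A_1\cap A_2$.

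Identify the bases of $R$ and $T$ so that their critical values are disjoint. Then
\[
D=R\times_{\PP^1}T\ \subset\ X=\PP^2\times T
\]
is a smooth anticanonical divisor with normal class $3h+F$, and $g$ acts on it through $R$. We use the same letter for a curve in $R$ and for its inverse image in $D$. By \eqref{key}, the class \eqref{total} is $6h+(k+2)F$.

Let $C$ be a general member of $|6h|$ on $R$. For $l=3$, one fiber of $D\to\PP^1$ is $S_1+S_2+S_3$, where $S_i=E\times Y_i$ and $E$ is a smooth fiber of $R$. Each of the following lists of centers defines a matching pair:
\begin{itemize}
\item[(a)] a general member of the system $|6h+(k+2)F|$ on $R$;
\item[(b)] $C$, followed by $k+2$ copies of the block $(\Lambda,\Gamma)$;
\item[(c$^+_{ij}$)] $k+2$ copies of the block $(S_i,S_j,S_3)$, followed by $C$;
\item[(c$^-_{ij}$)] $C$, followed by $k+2$ copies of the block $(S_i,S_j,S_3)$.
\end{itemize}
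In the last two lists $l=3$ and $\{i,j\}=\{1,2\}$.

\subsection{The second family}
A \emph{reflection} of a complex manifold $X$ is a holomorphic involution $\iota$ whose fixed locus $X^\iota$ is a non-empty smooth divisor. The quotient $\overline X=X/\iota$ is then smooth.

If $X$ and $B$ carry reflections, let $X*B$ be the quotient by $\iota\times\iota$ of the blow-up of $X\times B$ along $X^\iota\times B^\iota$. It is a crepant resolution of $(X\times B)/(\iota\times\iota)$. The involution $\iota\times1$ induces a reflection of $X*B$, with
\begin{equation}\label{fixed}
(X*B)^\iota=(X^\iota\times\overline B)\sqcup(\overline X\times B^\iota).
\end{equation}
Its quotient is the blow-up of $\overline X\times\overline B$ along $X^\iota\times B^\iota$.

We will take for $B$ a fixed elliptic curve $E_0$ with the involution $-1$, or one of five $K3$ surfaces $B_\tau$, where $\tau\in\{-9,-8,-1,0,1\}$. To define $B_\tau$, choose a nodal plane sextic with $\tau+9$ nodes. (For $8$, $9$, $10$ nodes, use a conic and a quartic, two smooth cubics, and a smooth and a nodal cubic.) Let $\overline B_\tau$ be the blow-up of $\PP^2$ at the nodes, and $B_\tau$ its double cover branched along the strict transform of the sextic.

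Call a matching pair \emph{symmetric} if $X_1,X_2$ carry reflections which preserve $D$ and agree on it, and whose fixed divisors meet $D$ transversally in a non-empty set.

\begin{lemma}\label{star}
If $(X_1,X_2)$ is a symmetric matching pair and $B$ is $E_0$ or $B_\tau$, then $(X_1*B,X_2*B)$ is a symmetric matching pair, with common divisor $D*B$.
\end{lemma}

\begin{proof}
The map $X_i*B\to\overline B$ has rational base and general fiber $X_i$. So $X_i*B$ is rationally connected (\cite{GHS}), and (3) holds in a general fiber.

Near a fixed point, $D$ is defined by an $\iota$-invariant coordinate, which remains a coordinate on $X_i*B$. Hence $D*B$ is smooth and transversal to the new fixed divisor. The volume form of $B$ is anti-invariant, and so is the volume form of $X_i$ with a pole along $D$. Their product descends and shows that $D*B$ is anticanonical.

By transversality, $\iota$ acts trivially on the fibers of $N_{D/X_i}$ over fixed points. So a trivialization of $N_{D/X_1}\otimes N_{D/X_2}$ is invariant, and it descends to $N_{\overline D/\overline X_1}\otimes N_{\overline D/\overline X_2}$. The normal bundles of $D*B$ are the pull-backs of these two bundles.
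\end{proof}

We start the iteration in dimension three. Let $\iota$ act on $\PP^2\times\PP^1$ by $[s:t]\mapsto[s:-t]$, and put
\[
\Sigma_0=\{s^2f_1f_2+t^2f_3=0\}.
\]
This anticanonical surface is a double cover of $R$, branched along $\Lambda+\Gamma$ and a smooth fiber. It has two nodes, at $f_1=f_2=t=0$. Let $\Sigma$ be its minimal resolution, with exceptional curves $e_1,e_2$. The automorphism $g$ lifts to $\Sigma$ and commutes with $\iota$. On $\Sigma$ we write $\Lambda,\Gamma$ for the reduced strict transforms, which are fixed by $\iota$, and $h,F,C$ for the pull-backs. Then
\[
F\sim2(\Lambda+\Gamma+e_1+e_2).
\]

Let $W$ be obtained from $\PP^2\times\PP^1$ by blowing up $\Lambda$ twice. The first blow-up, along $f_1=t=0$, turns $\Sigma_0$ into $\Sigma$, and the second is along $\Lambda\subset\Sigma$. The divisor $\Sigma\subset W$ is anticanonical, with normal class $3h+F-2\Lambda-e_1-e_2$. By \eqref{key}, the class \eqref{total} is that of
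\[
C+2k\Lambda+(2k+4)\Gamma+(2k+2)(e_1+e_2).
\]
Use these curves as centers, with the stated multiplicities, listing the copies of $\Lambda$ and of $\Gamma$ in consecutive pairs. Let $(W_1,W_2)$ be the resulting matching pair.

\begin{proposition}\label{threefold}
The pair $(W_1,W_2)$ is symmetric, and the fixed surface of $W_2$ has signature $\sign(W_2^\iota)=\mathrm{const}-8k$.
\end{proposition}

\begin{proof}
Use local coordinates $(x,y,t)$ in which $\iota$ changes the sign of $t$. Blow up $\{x=t=0\}$ and then $\{x/t=t=0\}$. The three resulting charts are
\[
(x,\ y,\ t/x),\qquad (t^2/x,\ y,\ x/t),\qquad (x/t^2,\ y,\ t).
\]
In each of them $\iota$ changes the sign of the last coordinate only. So $\iota$ is again a reflection. Its fixed surface has gained one component, a $\PP^1$-bundle over the center, which has signature zero.

This describes a pair of blow-ups along a fixed curve of $\Sigma=\{x=0\}$. It also describes the construction of $W$ near a node, where $\Sigma_0=\{xy=t^2\}$. In both cases the charts show that the strict transform is smooth and transversal to the fixed surface.

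The centers $C,e_1,e_2$ are invariant but not pointwise fixed. Near a fixed point such a center is $\{x=y=0\}$, with $\Sigma=\{x=0\}$. After the blow-up $\iota$ is a reflection, transversality persists, and the fixed surface has been blown up at that point. This lowers its signature by one. Each $e_i$ has two fixed points and is used $2k+2$ times, which gives the formula.
\end{proof}

For $r\ge0$, the \emph{second family} consists of the matching pairs
\begin{equation}\label{second}
X_i=(\cdots((W_i*E_0)*B_{\tau_1})*\cdots)*B_{\tau_r},\qquad i=1,2,
\end{equation}
of dimension $n=4+2r$. Note that the manifold $X_1$ does not depend on $m$.

\section{The examples}\label{sec4}

\begin{theorem}\label{examples}
The smoothings of the pairs in both families are non-K\"ahler Calabi--Yau manifolds.
\end{theorem}

\begin{proof}
By Lemma \ref{cy}, it remains to show that a smoothing $M$ is not K\"ahler. As in \cite{Sa}, it contains $K3$ surfaces, and we show that they can have no volume.

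Let $E$ be a very general fiber of $R$. In the first family, let $Z$ be a fiber of $\XX\to T$ that meets $D$ in $E$. In the second family, take such a fiber of $W_1\cup W_2\to\PP^1$, and note that $\XX$ contains the product of $W_1\cup W_2$ and a polydisk as an open set. In both cases $Z$ is the union along $E$ of a plane and of a plane blown up at the $18$ points where $E$ meets the horizontal center. The curve $E$ is embedded in the two planes by $h_m$ and $h_{-m}$.

The surface $Z$ is a local complete intersection in $\XX$ with trivial normal bundle, and $H^1(Z,\OO_Z)=0$. So it deforms to a compact surface $Z'\subset M$. The collapsing map $M\to\XX$ is a circle bundle over $D$ and a homeomorphism elsewhere. By its Leray spectral sequence, the cokernel of $H^2(\XX,\QQ)\to H^2(M,\QQ)$ embeds in $H^1(D,\QQ)=0$. It therefore suffices to show that $L^2\cdot Z=0$ for all $L\in H^2(\XX,\QQ)$, since a K\"ahler class would have positive square on $Z'$.

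The restrictions of $L$ to $X_1$ and $X_2$ are classes of $\QQ$-line bundles. They agree in $\Pic(D)\otimes\QQ$, because $H^1(\OO_D)=0$. There is only one horizontal center, and it is connected by Bertini's theorem. Hence $L$ restricts to the two components of $Z$ as $aH$ and $a'H-b\sum_{j=1}^{18}E_j$, where $H$ is a line and the $E_j$ are the exceptional curves. On $E$ we get
\[
a(h+mv)=a'(h-mv)-6bh\qquad\text{in }\Pic(E)\otimes\QQ .
\]
By Lemma \ref{surface}, $h$ and $v$ are independent there. So $a'=-a$ and $b=-a/3$, and $L^2\cdot Z=a^2+a'^2-18b^2=0$.
\end{proof}

\section{Chern numbers of the examples}\label{sec5}

\subsection{Bordism classes}
We recall some standard facts (\cite[\S16]{MiSt}, \cite{HBJ}). Let $\Omega=\bigoplus\Omega_n$ be the rational complex bordism ring, graded by complex dimension. An element of $\Omega_n$ is the same as a vector of rational Chern numbers, and the products of projective spaces form a basis. Let $\OSU$ be the subring on which all Chern numbers containing $c_1$ vanish.

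Let $\mathsf s_n$ be the integral of the $n$-th power sum of the Chern roots. It vanishes on decomposable elements. If $x_j\in\OSU_j$ and $\mathsf s_j(x_j)\ne0$ for all $j\ge2$, then the monomials in the $x_j$ are independent. Counting dimensions gives
\begin{equation}\label{ring}
\OSU=\QQ[x_2,x_3,x_4,\dots].
\end{equation}
We take for $x_2$ a quartic surface and for $x_4$ a sextic fourfold.

Let $\vt(x)=x+\sum_{j\ge1}\beta_jx^{j+1}$ be the inverse of the series $\sum_{j\ge1}[\PP^{j-1}]x^j/j$ under composition. Then $\beta_j\in\Omega_j$ and $\mathsf s_j(\beta_j)=-1$. For a compact complex manifold $Z$ with Chern roots $z_i$ and a class $u\in H^*(Z,\Omega)$, put
\[
\br{u}_Z=\int_Zu\prod_i\frac{z_i}{\vt(z_i)} .
\]
Then $\br{1}_Z=[Z]$. For a smooth divisor $S\subset Z$, adjunction gives
\begin{equation}\label{adj}
\br{u}_S=\br{u\,\vt(S)}_Z .
\end{equation}
Now let $S\subset Z$ have codimension two, with normal Chern roots $a,b$. Let $\widetilde Z$ be the blow-up, and $\widetilde S$ the exceptional divisor, with normal class $e$. For any power series $w$,
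\begin{align}
\br{w(e)}_{\widetilde S}&=\br{\frac{w(a)}{\vt(b-a)}+\frac{w(b)}{\vt(a-b)}}_S,\label{push}\\
[\widetilde Z]-[Z]&=\br{\frac1{\vt(a)\vt(b-a)}+\frac1{\vt(b)\vt(a-b)}-\frac1{\vt(a)\vt(b)}}_S .\label{blow}
\end{align}
Both follow from the torus fixed point formula along the fibers over $S$. For \eqref{blow}, one first replaces $Z$ by the projective completion of the normal bundle, which does not change the left side. Here and below, the poles cancel within each bracket.

Define
\[
\kappa(a,b)=\frac{\vt(a+b)}{\vt(a)\vt(b)}-\frac1a-\frac1b .
\]
This is a symmetric power series divisible by $a+b$. Its terms of degree $j$ have coefficients in $\Omega_{j+1}$. Modulo decomposable elements, its part of degree $n-1$ is $\beta_nP_n(a,b)$, where
\begin{equation}\label{Pn}
P_n(a,b)=\frac{(a+b)\bigl((a+b)^n-a^n-b^n\bigr)}{ab}.
\end{equation}

\begin{lemma}\label{formula}
Let $M$ be a smoothing of a matching pair, and let $\nu$ be the normal class of $D$ in $X_1$. Then
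\begin{equation}\label{double}
[M]=[X_1]+[X_2]-\br{\frac1{\vt(\nu)}+\frac1{\vt(-\nu)}}_D .
\end{equation}
Suppose that the pair is made from a fixed $(X,D)$ as in Section \ref{sec2}, and let $\nu_0,\nu_1,\dots$ be the successive normal classes of $D$ in the construction of $X_2$. Then
\begin{equation}\label{sum}
[M]=\alpha+\sum_{j\geq 1}\br{\kappa(\nu_{j-1},-\nu_j)}_D ,
\end{equation}
where $\alpha$ depends only on $(X,D)$.
\end{lemma}

\begin{proof}
Formula \eqref{double} is the double point relation of \cite{LePa}. We check it, since $\mathfrak X$ is not algebraic. Write
\[
\vt(x+y)-\vt(x)-\vt(y)=\vt(x)\vt(y)w(x,y).
\]
We have $M=X_1+X_2$ in $H^2_c(\mathfrak X)$, and \eqref{adj} holds for compact divisors of $\mathfrak X$. Hence $[M]-[X_1]-[X_2]=\br{w(-\nu,\nu)}_D$, which is \eqref{double}.

For a smooth divisor $D\subset X$ with normal class $\nu$, put
\[
[X,D]=[X]-\br{1/\vt(\nu)-1/\nu}_D .
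\]
Then \eqref{double} says that $[M]=[X_1,D]+[X_2,D]$. By \eqref{blow} and \eqref{adj}, blowing up a divisor of $D$ with class $s$ changes $[X]$ by
\[
\br{\frac{\vt(s)}{\vt(\nu)\vt(s-\nu)}+\frac1{\vt(\nu-s)}-\frac1{\vt(\nu)}}_D .
\]
So it changes $[X,D]$ by $\br{\kappa(\nu,s-\nu)}_D$. This gives \eqref{sum} with $\alpha=2[X,D]$.
\end{proof}

We also need the Ochanine genus $\varphi:\Omega\to\QQ[\delta,\eps]$ (\cite{Oc,HBJ}). It is a graded ring homomorphism, with $\deg\delta=2$ and $\deg\eps=4$. It takes $\vt$ to the odd series with $\vt'^2=1-2\delta\vt^2+\eps\vt^4$. That series satisfies the classical identities
\begin{align}
\vt(a+b)\bigl(\vt(a)\vt'(b)-\vt'(a)\vt(b)\bigr)&=\vt(a)^2-\vt(b)^2,\label{add}\\
\vt(2a)\bigl(1-\eps\vt(a)^4\bigr)&=2\vt(a)\vt'(a).\label{dup}
\end{align}
At $\delta=\eps=1$ we have $\vt=\tanh$, and $\varphi$ is the signature. At $\delta=-1/8$, $\eps=0$ it is the $\widehat A$-genus, which equals $\Td$ on $\OSU$.

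\subsection{The first family}
Call $\gamma\in\Omega_n$ a \emph{growth class} if, for some $\alpha$, the class $\alpha+k\gamma$ contains a non-K\"ahler Calabi--Yau $n$-fold for arbitrarily large $k$. Growth classes lie in $\OSU_n$. Let $\mathcal L_n$ be the span of those $\gamma$ for which both $\gamma$ and $-\gamma$ are growth classes. Any $\lambda$ as in Theorem \ref{main} vanishes on $\mathcal L_n$.

\begin{proposition}\label{ideal}
For $j=3$ and for every $j\ge5$ there is $x_j\in\OSU_j$ such that $\mathsf s_j(x_j)\ne0$, $\varphi(x_j)=0$ and $x_j\cdot\OSU_{n-j}\subset\mathcal L_n$ for all $n\ge j$.
\end{proposition}

\begin{proof}
\emph{Step 1: the class $x_3$.} By symmetry and divisibility,
\[
\kappa(a,b)=\kappa_1(a+b)+x_3(a+b)^2+(\text{terms of degree}\ge3)
\]
for some $\kappa_1\in\Omega_2$ and $x_3\in\Omega_3$. By \eqref{Pn}, $\mathsf s_3(x_3)=-3$. Also $\varphi(x_3)=0$, since the degree is odd.

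Suppose that a center comes from a curve $C'\subset R$ and that the current normal class is pulled back from $R$. Terms of degree at least three vanish on $R$, so the contribution of this center to \eqref{sum} is
\begin{equation}\label{curve}
\kappa_1\br{C'}_D+(C'\cdot C')\,x_3[Q].
\end{equation}
The first term is linear in $C'$, and $\br{F}_D=[E\times Q]=0$. The lists (a) and (b) therefore give
\[
[M]=\mathrm{const}+36k\,x_3[Q]\qquad\text{and}\qquad[M]=\mathrm{const}-4k\,x_3[Q].
\]
Hence $x_3[Q]\in\mathcal L_n$.

The class $[Q]=\br{\vt(c_1)}_V$ is a linear function of $[V]\in\Omega_{n-2}$. This function sends $[\PP^1]y$ to $2y$ for $y\in\OSU_{n-3}$. Products of projective spaces span $\Omega_{n-2}$, so $x_3\cdot\OSU_{n-3}\subset\mathcal L_n$. The case $n=3$ shows that $x_3\in\OSU_3$.

\medskip
\emph{Step 2: reversing the sign.} Let $n\ge5$ and consider a block $(S_i,S_j,S_3)$. At its start, the normal class $\nu$ is pulled back from $R$. Its degree on $E$ is $9$ in the list (c$^+_{ij}$) and $9-18=-9$ in the list (c$^-_{ij}$).

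Since $\kappa(a,b)$ is divisible by $a+b$, formula \eqref{adj} turns the contribution of each center into an integral over that center $E\times Y$. There $\nu$ is pulled back from $E$, while all other classes, including the Chern classes, are pulled back from $Y$. So the contribution is proportional to $\deg\nu|_E$. The contribution of $C$ is constant by \eqref{curve}. Hence the lists (c$^\pm_{ij}$) give
\[
[M]=\mathrm{const}\pm k\gamma_{ij}
\]
for one class $\gamma_{ij}$, which therefore lies in $\mathcal L_n$.

\medskip
\emph{Step 3: exchanging two centers.} Put $\dot\kappa=(\partial_a-\partial_b)\kappa$. Up to order one in $\nu$, the term of
\[
\kappa(\nu,y_1-\nu)+\kappa(\nu-y_1,y_1+y_2-\nu)-(y_1\leftrightarrow y_2)
\]
that involves $\nu$ is $\nu\,\Theta(y_1,y_2)$, where
\[
\Theta(y_1,y_2)=\dot\kappa(0,y_1)+\dot\kappa(-y_1,y_1+y_2)-\dot\kappa(0,y_2)-\dot\kappa(-y_2,y_1+y_2).
\]
Both expressions vanish when $y_1=0$ or $y_2=0$. Write $\Theta=\vt(y_1)\vt(y_2)\psi$. With $Z=Y_1\cap Y_2$ and $y_i=Y_i|_Z$, formula \eqref{adj} gives
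\[
\gamma_{12}-\gamma_{21}=9\br{\psi(y_1,y_2)}_Z .
\]
By adjunction $y_1+y_2=-c_1(Z)$, and $y_2$ is the restriction of $A_2$. For any compact complex $(n-4)$-fold $Z$ and any $\eta\in H^2(Z,\QQ)$, define
\[
G(Z,\eta)=\br{\psi(-c_1(Z)-\eta,\ \eta)}_Z\in\Omega_n .
\]
This is a linear function of the numbers $\int_Z\eta^ic_I(Z)$.

Take $V=\PP^1\times\PP^{d+1}\times V'$, with $d\ge0$ and $V'$ a product of projective spaces, possibly a point. Let $A_1$ come from a point of $\PP^1$ and $A_2$ from a hyperplane of $\PP^{d+1}$. The remaining class $A_3$ is very ample. Then $(Z,y_2)=(\PP^d\times V',H)$, where $H$ is the hyperplane class of $\PP^d$.

For this pair, $\int\eta^ic_I$ vanishes for $i>d$ and equals $c_I(V')$ for $i=d$. So these pairs span all possible vectors of such numbers, and $G(Z,\eta)\in\mathcal L_n$ for every $(Z,\eta)$. Moreover, after extending linearly, $G(Z\times y,\eta)=G(Z,\eta)\,y$ for $y\in\OSU$. It remains to show that $\varphi\circ G=0$ and that $\mathsf s_n\circ G\ne0$ for each $n\ge5$. We can then take for $x_n$ a suitable value of $G$.

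\medskip
\emph{Step 4: the values of $\varphi$ and $\mathsf s_n$.} After applying $\varphi$, identity \eqref{add} gives $\dot\kappa(a,b)=\pi(b)-\pi(a)$, where $\pi(x)=\vt(x)^{-2}-x^{-2}$ is even. Thus $\Theta$ telescopes to zero, and $\varphi\circ G=0$.

Let $\Theta_n$ be defined like $\Theta$, with $P_n$ in place of $\kappa$. By \eqref{Pn},
\[
\mathsf s_n\bigl(G(Z,\eta)\bigr)=-\int_Z\frac{\Theta_n(y_1,y_2)}{y_1y_2},\qquad (y_1,y_2)=(-c_1-\eta,\eta).
\]
The numbers $\int\eta^ic_1^{n-4-i}$ are linearly independent, so it suffices to show that $\Theta_n\ne0$. We compute its coefficient of $y_1y_2^{n-3}$. We have
\begin{align*}
P_n&=nb^{n-1}+\tbinom{n+1}2ab^{n-2}+\tbinom{n+1}3a^2b^{n-3}+\cdots,\\
\dot P_n&=\tfrac12n(3-n)\,b^{n-2}+\tfrac16n(n+1)(4-n)\,ab^{n-3}+\cdots .
\end{align*}
So $\dot P_n(-y_1,y_1+y_2)$ contributes $-n(n^2-6n+11)/3$. On the line $b=-a$, the polynomial $P_n/(a+b)$ equals $(1+(-1)^n)a^{n-2}$. Differentiating along that line, we find that $-\dot P_n(-y_2,y_1+y_2)$ contributes $(1+(-1)^n)(n-2)$. The other two terms contribute nothing. For $n\ge5$ the sum is at most $-2n+2(n-2)<0$.
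\end{proof}

\subsection{The second family}
In this subsection we apply $\varphi$ to all coefficients, so $\vt$ is odd. Let $X$ be a compact manifold with a reflection, and let $c\in H^2(\overline X,\QQ)$ be half the class of the branch divisor. It restricts to the normal class of $X^\iota$ in $X$. Put $\varphi^\iota(X)=\br{\vt(c)}_{X^\iota}$. Comparing the tangent bundles of $X$ and $\overline X$, and using \eqref{adj}, we get
\begin{equation}\label{cover}
\varphi(X)=\br{\vt(2c)/\vt(c)}_{\overline X},\qquad
\varphi^\iota(X)=\br{\vt(2c)\vt(c)}_{\overline X}.
\end{equation}

\begin{lemma}\label{recursion}
For every such $X$,
\begin{align*}
\varphi(X*B_\tau)&=-8\delta\,\varphi(X)-\tau\eps\,\varphi^\iota(X),\\
\varphi^\iota(X*B_\tau)&=-\tau\,\varphi(X)-8\delta\,\varphi^\iota(X).
\end{align*}
For the fourfold $Y=W_2*E_0$,
\[
\varphi(Y)=\mathrm{const}+32k\,\eps,\qquad\varphi^\iota(Y)=\mathrm{const}+32k\,\delta .
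\]
\end{lemma}

\begin{proof}
Let $B$ carry a reflection, with corresponding class $c'$. The blow-up $U$ of $X\times B$ is a double cover of $X*B$, ramified along its exceptional divisor $e$. Hence
\[
\varphi(X*B)=\br{\frac{\vt(e)}{\vt(2e)}}_U=\frac12\varphi(U)+\br{\frac1{\vt(2e)}-\frac1{2\vt(e)}}_e .
\]
Put $u=1/\vt$. By \eqref{push} and \eqref{blow},
\begin{equation}\label{BV}
\begin{gathered}
\varphi(X*B)=\tfrac12\varphi(X)\varphi(B)+\br{\Psi(c,c')}_{X^\iota\times B^\iota},\\
\Psi(a,b)=\bigl(u(2b)-u(2a)\bigr)u(a-b)-\tfrac12u(a)u(b).
\end{gathered}
\end{equation}
We have $u(b)=1/b+\delta b/3+\cdots$ and $u''=2u^3-2\delta u$. With \eqref{dup}, the coefficient of $b$ in $\Psi$ is
\[
\tfrac14u''(a)+\tfrac12\delta u(a)+u(2a)u'(a)=\tfrac12\eps\,\vt(a).
\]

Let $B=B_\tau$. Then $c'=-K_{\overline B}$, $c'^2=-\tau$, and $c'$ has degree $-2\tau$ on the curve $B^\iota$. Also $\varphi(B)=-16\delta$ and $\varphi(\overline B)=-(\tau+8)\delta$. Now \eqref{BV} gives the first formula.

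The two parts of \eqref{fixed} have normal classes $c-c'$ and $c'-c$. Hence
\[
\varphi^\iota(X*B_\tau)=-(\tau+8)\delta\br{\vt(c)}_{X^\iota}-\tfrac{\tau}{2}\br{\vt''(c)}_{X^\iota}-2\tau\br{\vt'(c)}_{\overline X}.
\]
Since $\vt''=-2\delta\vt+2\eps\vt^3$, this equals
\[
-8\delta\,\varphi^\iota(X)-\tau\br{2\vt'(c)+\eps\vt(c)^3\vt(2c)}_{\overline X}.
\]
By \eqref{dup} and \eqref{cover} the last bracket is $\varphi(X)$. This is the second formula.

For $Y$, first put $\delta=\eps=1$. Then $\Psi=-1+\frac12\tanh a\tanh b$, and the integrand of \eqref{blow} is $-1$. As $E_0$ has four fixed points, Proposition \ref{threefold} gives
\[
\sign(Y)=\sign(\overline Y)=-4\sign(W_2^\iota)=\mathrm{const}+32k .
\]
By \eqref{cover}, $\varphi(Y)+\varphi^\iota(Y)$ specializes to $2\sign(\overline Y)$. For degree reasons $\varphi^\iota(Y)$ is a multiple of $\delta$, so $\varphi^\iota(Y)=\delta\sign(Y)$.

Finally, the last term of \eqref{double} vanishes when $\vt$ is odd. Applied to the pair \eqref{second} with $r=0$, that formula gives $\widehat A(W_1*E_0)+\widehat A(Y)=2$. So the coefficient of $\delta^2$ in $\varphi(Y)$ is constant, and the coefficient of $\eps$ is $\sign(Y)+\mathrm{const}$.
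\end{proof}

Write $\eps=\rho^2$. By Lemma \ref{recursion}, the operation $*B_\tau$ multiplies $\varphi\pm\rho\,\varphi^\iota$ by $-(8\delta\pm\tau\rho)$. For a smoothing $M$ of \eqref{second}, formula \eqref{double} therefore gives
\begin{equation}\label{growth}
\varphi(M)=\mathrm{const}+32k\,\Phi(\tau_1,\dots,\tau_r),
\end{equation}
where
\[
\Phi=(-1)^r\,\frac\rho2\Bigl((\rho+\delta)\prod_{i=1}^r(8\delta+\tau_i\rho)+(\rho-\delta)\prod_{i=1}^r(8\delta-\tau_i\rho)\Bigr).
\]

\subsection{Proof of Theorem \ref{main}}
Regard $\lambda$ as a linear function on $\OSU_n$. We must show that it is a multiple of $\Td$. By Proposition \ref{ideal}, it vanishes on the part of degree $n$ of the ideal
\[
J=(x_3,x_5,x_6,x_7,\dots),
\]
and $\OSU/J=\QQ[x_2,x_4]$ by \eqref{ring}. This quotient is zero in odd degrees, which proves the theorem for odd $n$.

Let $n=4+2r$ with $r\ge1$. The genus $\varphi$ vanishes on $J$. Its image on $\OSU$ contains $\varphi(x_2)=-16\delta$, and it contains $\eps$ by \eqref{growth} in dimension four. Comparing dimensions, it induces an isomorphism $\OSU/J\simeq\QQ[\delta,\eps]$. So $\lambda=\bar\lambda\circ\varphi$ for a linear function $\bar\lambda$ on the polynomials of degree $n$. Since $\lambda$ is bounded above, \eqref{growth} gives
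\begin{equation}\label{negative}
\bar\lambda\bigl(\Phi(\tau_1,\dots,\tau_r)\bigr)\le0\qquad\text{for all }\tau_i\in\{-9,-8,-1,0,1\}.
\end{equation}

First take $\tau_1=-8$ and $\tau_2,\dots,\tau_r\in\{-1,0,1\}$. Then
\[
\Phi=(-1)^r\,8\eps(\delta^2-\eps)\sum_{j\text{ odd}}\sigma_j(\tau_2,\dots,\tau_r)\,(8\delta)^{r-1-j}\eps^{(j-1)/2},
\]
where $\sigma_j$ is the elementary symmetric polynomial. Changing the signs of $\tau_2,\dots,\tau_r$ changes the sign of $\Phi$. So $\bar\lambda$ vanishes on all these polynomials. Let $j$ of the variables be $1$ and the others $0$, for each odd $j\le r-1$. The resulting polynomials are triangular in the monomials shown, so they span all multiples of $\eps(\delta^2-\eps)$ of degree $n$.

A homogeneous polynomial that vanishes at $\delta=\eps=1$ is divisible by $\delta^2-\eps$. Hence, on multiples of $\eps$, the function $\bar\lambda$ is a constant $\mu$ times the value at $\delta=\eps=1$. Every $\Phi$ is a multiple of $\eps$, and its value there is
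\[
(-1)^r\prod_{i=1}^r(8+\tau_i).
\]
This has opposite signs for $(0,0,\dots,0)$ and $(-9,0,\dots,0)$. By \eqref{negative}, $\mu=0$. So $\bar\lambda$ depends only on the coefficient of $\delta^{n/2}$, which means that $\lambda$ is a multiple of $\Td$. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
It suffices to see that $c_n$, and the signature for even $n$, are not multiples of $\Td$ on $\OSU_n$. For odd $n$, $\Td$ vanishes there and $c_n$ does not. On $\OSU_4$ we have $\sign=16\Td+c_4/3$, and there is a class $y$ with $\Td(y)=0$ and $c_4(y)\ne0$. For even $n$, the class $y\,x_2^{(n-4)/2}$ has Todd genus zero but non-zero Euler number and signature.
\end{proof}

Theorem \ref{main} describes the convex hull of the Chern numbers, not the set itself. In dimension five the proof gives more. Take $V=\PP^1\times\PP^2$, with $A_1,A_2$ as in Step 3, and mix the centers of all the lists of the first family. Leftover copies of $F$ can be used as smooth fibers, which contribute nothing by \eqref{curve}. This realizes every class in a coset of the group generated by $4x_3x_2$ and $\gamma_{12}-\gamma_{21}$. Here $\Theta_5=10y_1y_2(y_1-y_2)$, and $(y_1,y_2)=(-3H,H)$ on $Z=\PP^1$, so the second generator has $\mathsf s_5\ne0$. Hence the pairs $(c_2c_3,c_5)$ of Calabi--Yau fivefolds contain a coset of a subgroup of finite index in $\mathbb Z^2$. We do not know whether the corresponding statement holds for $n\ge6$.

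In dimension four, \eqref{growth} gives Euler numbers $\mathrm{const}+96k$. The opposite sign was supplied in higher dimensions by the factor $B_{-9}$, and a fourfold leaves no room for it.

\end{document}
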